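\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\eps{\varepsilon}
\newcommand\mr{\mathord\restriction}

\begin{document}

\title{Borel completeness of projective modules over hereditary algebras and group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
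We prove that there is a finitely presented group $G$ such that, for every countable field $k$, the class of countable projective $kG$-modules is Borel complete. We also obtain a countable hereditary $k$-algebra with this property. Thus, over a suitable fixed ring, classifying the countably generated projective modules is as hard as classifying arbitrary countable structures. As an application, the direct summands of a single countable torsion-free abelian group can form a Borel complete class, which strengthens the Borel completeness of torsion-free abelian groups.

The proof uses a commutative monoid whose addition records the composition of embeddings of finite graphs, together with a form of Higman's embedding theorem that keeps control of a linear representation.
\end{abstract}

\section{Introduction}

A classical problem in ring theory is to classify the projective modules over a given ring $R$. By Kaplansky~\cite{Kap}, each of them is a direct sum of countably generated ones, so the problem centers on the countably generated case. There are good answers for many rings. Bass~\cite{Bass} showed that over a connected commutative noetherian ring, every projective module that is not finitely generated is free. Levy and Robson~\cite{LR} classified the infinitely generated projectives over hereditary noetherian prime rings, and Herbera and P\v{r}\'{\i}hoda~\cite{HP} described the countably generated ones over noetherian semilocal rings. For arbitrary rings, one can obtain an invariant by weakening isomorphism, as with the Cuntz semigroup of~\cite{AABPV}, but no classification up to isomorphism is known.

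Whether such a classification can exist is made precise by the {\em Borel reducibility} of Friedman and Stanley~\cite{FS}. When $R$ is countable, the $R$-modules with universe $\omega$ form a standard Borel space, as do the graphs with vertex set $\omega$. Call a class $\CC$ of $R$-modules {\em Borel complete} if there is a Borel map $X\mapsto Q(X)$ from graphs to $R$-modules, with values in $\CC$, such that
$$X\cong Y\quad\Longleftrightarrow\quad Q(X)\cong Q(Y).$$
Isomorphism of structures in any countable language reduces to isomorphism of graphs~\cite{FS}. So complete invariants for a Borel complete class would serve as complete invariants for all countable structures.

Several large classes of modules are known to be Borel complete. Paolini and Shelah~\cite{PS} proved this for torsion-free abelian groups; see~\cite{LU,CH} for other proofs. Laskowski and Ulrich~\cite{LU} proved it for the class of all modules over a countable commutative ring, unless the ring is an artinian principal ideal ring. These results do not address projective modules. Indeed, the projective $\Z$-modules are classified by their rank.

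On the projective side, the closest earlier work is the following. Here $V(R)$ is the monoid of isomorphism classes of finitely generated projective $R$-modules.

\begin{Theorem}[Nazemian and Smertnig \cite{NS}]
If $R$ is hereditary, then $V(R)$ determines the isomorphism classes of countably generated projective $R$-modules, together with the operation of countable direct sum.
\end{Theorem}

This describes the isomorphism relation in terms of a monoid, but it leaves open how complicated that relation can be. To our knowledge, it was not known whether it can fail to be Borel. We show that it can have the maximal possible complexity, and that this happens for group algebras.

\begin{Theorem}\label{hereditary}
For every countable field $k$ there is a countable hereditary $k$-algebra whose countable projective modules are Borel complete.
\end{Theorem}

\begin{Theorem}\label{main}
There is a finitely presented group $G$ with the following property. If $\Lambda$ is a countable field, or more generally a nonzero countable commutative ring in which $2$ or $3$ is invertible, then the countable projective $\Lambda G$-modules are Borel complete.
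\end{Theorem}

In both theorems, the modules we use are direct sums of cyclic projective modules. Our arguments do not cover integral group rings, nor do they produce a commutative example.

One consequence is that no bounded amount of infinitary information determines a projective module. This corollary and the next are proved in Section~\ref{last}.

\begin{Corollary}\label{scott}
Let $G$ be as in Theorem~\ref{main} and let $k$ be a countable field. For every $\alpha<\omega_1$ there are non-isomorphic countable projective $kG$-modules that satisfy the same $L_{\omega_1,\omega}$-sentences of quantifier rank at most $\alpha$.
\end{Corollary}

We also obtain a sharper form of the theorem of Paolini and Shelah, with a proof that does not depend on the earlier ones.

\begin{Corollary}\label{tfab}
There is a countable torsion-free abelian group whose direct summands form a Borel complete class.
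\end{Corollary}

\subsection{Overview of the arguments}

It is easier to code a graph by a direct limit than by a direct sum, since a direct sum seems to forget how its pieces are attached to one another. Our main observation is that the attaching maps can be stored in the isomorphism types of the pieces. To each proper embedding $f$ of finite graphs we assign a projective module $Q_f$, in such a way that
$$Q_{g\circ f}\cong Q_f\oplus Q_g.$$
A graph $X$ on $\omega$ is then sent to the direct sum of the modules assigned to the inclusions $X\mr n\subseteq X\mr(n+1)$. In Section~\ref{systems} we check that isomorphic graphs have isomorphic images.

For the converse, we must rule out unintended isomorphisms. In Section~\ref{monoid} we define a commutative monoid $M$ in which a sum of two embeddings equals an embedding only when it is their composite. A theorem of Bergman and Dicks gives a hereditary algebra $R$ with $V(R)\cong M$. Over this ring, an isomorphism of direct sums unwinds into a back-and-forth system between the graphs. This proves Theorem~\ref{hereditary}.

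In Section~\ref{group} we replace the relevant idempotents of $R$ by units of prime order, and we derive the infinitely many relations among these units from a finite group presentation. The ordinary Higman embedding theorem is not enough here, as inducing a representation to a larger group adds summands that could absorb the coded information. Proposition~\ref{higman} supplies a representation in which the relevant group elements act trivially on everything that is added. In Section~\ref{proof} we assemble the modules over the group algebra and use this representation to distinguish them.

\section{Preliminaries}

Rings have a unit and modules are right modules, unless we say otherwise. We write $N^{(I)}$ for the direct sum of copies of $N$ indexed by $I$. We use the Eilenberg swindle in the form that $D\oplus N^{(\omega)}\cong N^{(\omega)}$ whenever $D$ is a direct summand of $N$.

\subsection{Three realization theorems}

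Let $[P]\in V(R)$ denote the class of a finitely generated projective module $P$, so that $[P]+[P']=[P\oplus P']$. A commutative monoid is {\em conical} if $x+y=0$ implies $x=y=0$. An element $u$ is an {\em order unit} if for every $x$ there are $y$ and $n\ge1$ with $x+y=nu$.

\begin{Fact}[Bergman \cite{Berg}, Bergman and Dicks \cite{BD}]\label{BD}
Let $k$ be a field and let $M$ be a conical commutative monoid with an order unit $u\ne0$. There is a hereditary $k$-algebra $R$ and an isomorphism $V(R)\cong M$ taking $[R]$ to $u$. If $k$ and $M$ are countable, then $R$ can be taken to be countable.
\end{Fact}

The last sentence is a feature of the construction, which adjoins finitely many algebra generators for each generator and each relation in a presentation of $M$. It is needed only for Theorem~\ref{hereditary}.

\begin{Fact}[Higman \cite{Hig}]\label{Hig}
Every finitely generated group with a computably enumerable set of defining relations embeds in a finitely presented group.
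\end{Fact}

The third fact is used only for Corollary~\ref{tfab}.

\begin{Fact}[Corner \cite{Corner}]\label{Corner}
If the additive group of a countable ring $S$ is reduced and torsion-free, then $S\cong\End(E)$ for some countable torsion-free abelian group $E$.
\end{Fact}

\subsection{Comparing two infinite direct sums}

The next lemma is the countable case of the `braiding' of~\cite{NS}, where the idea is traced to Bergman and to Levy and Robson. We include the proof, since we need this particular form.

\begin{Lemma}\label{braid}
Suppose $\bigoplus_{n\in\omega}P_n\cong\bigoplus_{n\in\omega}P'_n$, where all of the $P_n$ and $P'_n$ are finitely generated projective $R$-modules. Then there are integers $0=n_0<n_1<\cdots$ and elements $c_i\in V(R)$ such that $c_0=\sum_{n<n_1}[P'_n]$ and, for every $i\in\omega$,
$$c_i+c_{i+1}=\begin{cases}\sum_{n_i\le n<n_{i+2}}[P_n]&\hbox{if $i$ is even,}\\[3pt] \sum_{n_i\le n<n_{i+2}}[P'_n]&\hbox{if $i$ is odd.}\end{cases}$$
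\end{Lemma}

\begin{proof}
Regard the two sums as internal decompositions of one module $N$. Put $N_i=\bigoplus_{n<n_i}P_n$ for even $i$ and $N_i=\bigoplus_{n<n_i}P'_n$ for odd $i$. As these submodules are finitely generated, we can choose the $n_i$ recursively so that $0=N_0\subseteq N_1\subseteq\cdots$. Each $N_i$ is a direct summand of $N$, hence of $N_{i+1}$. So $N_{i+1}/N_i$ is finitely generated and projective; let $c_i$ be its class. Then $c_0=[N_1]$ and $c_i+c_{i+1}=[N_{i+2}/N_i]$, as required.
\end{proof}

\section{Introducing additive systems}\label{systems}

From now on, a {\em finite graph} has vertex set $n=\{0,\dots,n-1\}$ for some $n\in\omega$. We allow the empty graph. An {\em embedding} is an isomorphism onto an induced subgraph.

\begin{Definition}{\em
An {\em arrow} is an embedding $f:A\rightarrow B$ of finite graphs with $|A|<|B|$. The graphs $\dom f=A$ and $\cod f=B$ are part of the data. The {\em support} of $f$ is the nonempty interval of integers $\supp f=[\,|A|,|B|\,)$. A pair of arrows $(f,g)$ is {\em composable} if $\cod f=\dom g$.}
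\end{Definition}

\begin{Notation}{\em
For a graph $X$ on $\omega$ and $m<n$, let $X\mr n$ be the induced subgraph on $n$, and let $X_{m,n}$ be the inclusion arrow $X\mr m\rightarrow X\mr n$.}
\end{Notation}

\begin{Definition}{\em
Let $S$ be a countable ring. An {\em additive system over $S$} assigns to each arrow $f$ a nonzero countable projective $S$-module $Q_f$, such that $Q_{g\circ f}\cong Q_f\oplus Q_g$ whenever $(f,g)$ is composable. For a graph $X$ on $\omega$, put
$$Q(X)=\bigoplus_{n\in\omega}Q_{X_{n,n+1}}.$$
The system is {\em faithful} if $Q(X)\cong Q(Y)$ implies $X\cong Y$.}
\end{Definition}

No compatibility is required among the isomorphisms $Q_{g\circ f}\cong Q_f\oplus Q_g$. Even so, one direction of the reduction is automatic.

\begin{Lemma}\label{forward}
For any additive system, $X\cong Y$ implies $Q(X)\cong Q(Y)$.
\end{Lemma}

\begin{proof}
Let $\varphi:X\rightarrow Y$ be an isomorphism. Choose $0=n_0<n_1<\cdots$ so that $\varphi[n_i]\subseteq n_{i+1}$ for even $i$ and $\varphi^{-1}[n_i]\subseteq n_{i+1}$ for odd $i$. Restricting $\varphi$ and $\varphi^{-1}$ gives arrows
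$$X\mr n_0\xrightarrow{\ c_0\ }Y\mr n_1\xrightarrow{\ c_1\ }X\mr n_2\xrightarrow{\ c_2\ }Y\mr n_3\longrightarrow\cdots$$
The composite $c_{i+1}\circ c_i$ is $X_{n_i,n_{i+2}}$ for even $i$ and $Y_{n_i,n_{i+2}}$ for odd $i$. Also, $c_0=Y_{0,n_1}$, since its domain is empty. Grouping summands into finite blocks and using additivity, we get
\begin{align*}
Q(X)&\cong\bigoplus_{i\ \rm even}Q_{X_{n_i,n_{i+2}}}\cong\bigoplus_{i\ \rm even}(Q_{c_i}\oplus Q_{c_{i+1}}),\\
Q(Y)&\cong Q_{Y_{0,n_1}}\oplus\bigoplus_{i\ \rm odd}Q_{Y_{n_i,n_{i+2}}}\cong Q_{c_0}\oplus\bigoplus_{i\ \rm odd}(Q_{c_i}\oplus Q_{c_{i+1}}).
\end{align*}
Both are isomorphic to $\bigoplus_{i\in\omega}Q_{c_i}$.
\end{proof}

\begin{Proposition}\label{criterion}
If a countable ring $S$ has a faithful additive system, then its countable projective modules are Borel complete.
\end{Proposition}

\begin{proof}
By Lemma~\ref{forward}, it remains only to present $Q(X)$ on $\omega$ in a Borel way. There are countably many arrows. For each one, fix a copy of $Q_f$ whose universe is a subset of $\omega$ and whose zero element is $0$. Code the elements of $Q(X)$ by their sequences of coordinates, with trailing zeros deleted. Whether a given finite sequence is a code, and the results of the module operations on given codes, depend on only finitely much of $X$. The set of codes is infinite because every $Q_f$ is nonzero. Listing the codes in the order of a fixed enumeration of $\omega^{<\omega}$ gives a copy of $Q(X)$ on $\omega$ that depends continuously on $X$.
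\end{proof}

\section{The monoid of arrows and a hereditary algebra}\label{monoid}

\subsection{The monoid $M$}

Say that an arrow $f$ {\em abuts} an arrow $g$ if $|\cod f|=|\dom g|$.

\begin{Definition}{\em
A finite multiset $\Phi$ of arrows is {\em coherent} if its members have pairwise disjoint supports and $(f,g)$ is composable whenever $f,g\in\Phi$ and $f$ abuts $g$. It is {\em reduced} if, in addition, no member abuts another.}
\end{Definition}

A coherent $\Phi$ splits uniquely into maximal runs $f_1,\dots,f_r$ in which each $f_i$ abuts $f_{i+1}$. Replacing each run by its composite $f_r\circ\cdots\circ f_1$ yields a reduced multiset $\red(\Phi)$ with the same union of supports. If $\Phi$ is not coherent, put $\red(\Phi)=\infty$, where $\infty$ is a new symbol.

\begin{Lemma}\label{congruence}
The relation $\red(\Phi)=\red(\Phi')$ is a congruence on the free commutative monoid of finite multisets of arrows.
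\end{Lemma}

\begin{proof}
Every submultiset of a coherent multiset is coherent. So if $\Phi$ and $\Phi'$ are both incoherent, then so are $\Phi+\Psi$ and $\Phi'+\Psi$ for every $\Psi$. A coherent $\Phi$ is transformed into $\red(\Phi)$ by repeatedly replacing a composable pair by its composite. Thus it suffices to show that
$$\red(\{f,g\}+\Psi)=\red(\{g\circ f\}+\Psi)$$
for every composable pair $(f,g)$ and every $\Psi$.

The interval $\supp(g\circ f)$ is the disjoint union of $\supp f$ and $\supp g$. If $h$ is an arrow whose support misses this interval, then $h$ does not abut $g$ and $f$ does not abut $h$. As $\dom(g\circ f)=\dom f$ and $\cod(g\circ f)=\cod g$, it follows that one of the two multisets is coherent if and only if the other is. In that case, their runs have the same composites.
\end{proof}

Let $M$ be the quotient by this congruence. We identify its elements with $\infty$ and the reduced multisets, and we write $f$ for $\{f\}$. The monoid $M$ is countable. It is conical, since only the empty multiset reduces to the empty multiset. Moreover,
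\begin{equation}\label{rules}
x+\infty=\infty\ \hbox{ for all $x\in M$},\qquad f+g=g\circ f\ \hbox{ for composable $(f,g)$}.
\end{equation}
In particular, $\infty$ is a nonzero order unit. The following is the key property of $M$.

\begin{Lemma}\label{divide}
Let $f$ and $h$ be arrows with supports $[\ell,m)$ and $[\ell,n)$, where $m<n$. If $x\in M$ and $f+x=h$, then $x$ is a single arrow, $(f,x)$ is composable, and $h=x\circ f$.
\end{Lemma}

\begin{proof}
As $h\ne\infty$, $x$ is a reduced multiset and $\{f\}+x$ is coherent. Comparing supports, the supports of the members of $x$ partition $[m,n)$. No member of $x$ abuts another, so $x$ has exactly one member, and its support is $[m,n)$. Then $f$ abuts $x$, so $(f,x)$ is composable by coherence. Hence $h=f+x=x\circ f$.
\end{proof}

\subsection{A faithful system}

Let $k$ be a countable field. By Fact~\ref{BD}, choose a countable hereditary $k$-algebra $R$ with $V(R)=M$ and $[R]=\infty$. For each arrow $f$, choose a finitely generated projective $R$-module $P_f$ with $[P_f]=f$. By~(\ref{rules}), $(P_f)$ is an additive system, and each $P_f$ is isomorphic to a direct summand of $R$.

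\begin{Proposition}\label{faithful}
The system $(P_f)$ is faithful.
\end{Proposition}

\begin{proof}
Suppose $P(X)\cong P(Y)$, and choose $(n_i)$ and $(c_i)$ as in Lemma~\ref{braid}. Put $Z_i=X\mr n_i$ for even $i$ and $Z_i=Y\mr n_i$ for odd $i$, and let $h_i:Z_i\rightarrow Z_{i+2}$ be the inclusion arrow. By~(\ref{rules}), the conclusion of Lemma~\ref{braid} says that
$$c_0=Y_{0,n_1}\qquad\hbox{and}\qquad c_i+c_{i+1}=h_i\quad\hbox{for all $i\in\omega$.}$$

\medskip
\noindent{\bf Claim.} Each $c_i$ is an arrow from $Z_i$ to $Z_{i+1}$, and $c_{i+1}\circ c_i=h_i$.

\medskip
As $Z_0$ is empty, $c_0$ is an arrow from $Z_0$ to $Z_1$. Assume that $c_i$ is an arrow from $Z_i$ to $Z_{i+1}$. Then $c_i$ and $h_i$ have supports $[n_i,n_{i+1})$ and $[n_i,n_{i+2})$. By Lemma~\ref{divide}, $c_{i+1}$ is an arrow with domain $Z_{i+1}$ and $c_{i+1}\circ c_i=h_i$. In particular its codomain is $Z_{i+2}$. This proves the Claim.

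\medskip
It follows that
$$c_{i+2}\circ h_i=c_{i+2}\circ c_{i+1}\circ c_i=h_{i+1}\circ c_i,$$
so $c_{i+2}$ extends $c_i$. Thus the union of the $c_i$ for even $i$ is an embedding $X\rightarrow Y$, and the union of the $c_i$ for odd $i$ is an embedding $Y\rightarrow X$. By the Claim, these embeddings are inverse to each other.
\end{proof}

Theorem~\ref{hereditary} now follows from Propositions~\ref{criterion} and~\ref{faithful}.

\begin{Remark}{\em
The coding depends on the failure of cancellation in $M$. Indeed, $A\subseteq B$ being fixed, adding the arrow $\emptyset\rightarrow A$ to any arrow $A\rightarrow B$ gives the same result. By contrast, if $V(R)$ is cancellative, then a countable direct sum of finitely generated projective $R$-modules is determined by the set of elements of $V(R)$ that are summands of its finite partial sums. To see this, suppose two sums give the same set. Interleave their partial sums, cancel to obtain the equations of Lemma~\ref{braid}, and regroup as in Lemma~\ref{forward}.}
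\end{Remark}

\section{From idempotents to a finitely presented group}\label{group}

\subsection{The group $\Gamma_p$ and its representation}

Fix a prime $p$. We define a group by generators and relations. The generators are a letter $t$, a letter $v_f$ for each arrow $f$, and letters $x_\pi,y_\pi$ for each composable pair $\pi=(f,g)$. As abbreviations, put
$$t_f=t\,v_f\,t^{-1}v_f^{-1},\qquad a_\pi=x_\pi t_f x_\pi^{-1},\qquad b_\pi=y_\pi t_g y_\pi^{-1}.$$

\begin{Definition}\label{Gamma}{\em
$\Gamma_p$ is the group with these generators and the relations
$$t_f^p=1,\qquad a_\pi b_\pi=b_\pi a_\pi,\qquad a_\pi b_\pi=t_{g\circ f}$$
for all arrows $f$ and all composable pairs $\pi=(f,g)$.}
\end{Definition}

This presentation is computable. The words $t_f$, $a_\pi$, $b_\pi$, and hence all of the relators, lie in the normal closure of $t$ in the free group on the generators.

Now suppose that $k$ is a countable field containing a primitive $p$-th root of unity $\zeta$, and let $R$ be the $k$-algebra of Section~\ref{monoid}. For an idempotent $e\in R$, put
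$$\tau(e)=1+(\zeta-1)e.$$
Then $\tau(e)^i=1+(\zeta^i-1)e$, so $\tau(e)$ is a unit with $\tau(e)^p=1$. If $e,e'$ are orthogonal idempotents, then $\tau(e)\tau(e')=\tau(e+e')$.

\begin{Lemma}\label{rho}
There are a homomorphism $\rho:\Gamma_p\rightarrow R^\times$, idempotents $e_f\in R$ with $[e_fR]=f$, and orthogonal idempotents $e'_\pi,e''_\pi\in R$ such that, for all $f$ and $\pi$,
$$\rho(t_f)=\tau(e_f),\qquad\rho(a_\pi)=\tau(e'_\pi),\qquad\rho(b_\pi)=\tau(e''_\pi).$$
\end{Lemma}

\begin{proof}
Call an idempotent $e$ {\em small} if $[(1-e)R]=\infty$, and refer to $[eR]$ as its class. We use two observations.
\begin{enumerate}
\item If $e$ is small of class $x+y$, then $e=e'+e''$ for orthogonal small idempotents of classes $x$ and $y$. Indeed, a decomposition of $eR$ gives $e'$ and $e''$, and $[(1-e')R]=y+\infty=\infty$. The same holds for $e''$.
\item Small idempotents $e,e'$ of the same class are conjugate by a unit. Indeed, isomorphisms $eR\cong e'R$ and $(1-e)R\cong(1-e')R$ combine into an automorphism of $R_R$, which is left multiplication by the required unit.
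\end{enumerate}

Since $[R]=\infty+\infty$, there is a small idempotent $e_\infty$ of class $\infty$. Put $\rho(t)=\tau(e_\infty)$.

For each arrow $f$, use (1) and $\infty=f+\infty$ to write $e_\infty=e_f+d_f$, with $e_f,d_f$ orthogonal and small, of classes $f$ and $\infty$. By (2), choose a unit $\rho(v_f)$ that conjugates $e_\infty$ to $d_f$. The word $t_f$ then evaluates to $\tau(e_\infty)\tau(d_f)^{-1}=\tau(e_f)$.

For each composable $\pi=(f,g)$, use (1) and $g\circ f=f+g$ to write $e_{g\circ f}=e'_\pi+e''_\pi$, with $e'_\pi,e''_\pi$ orthogonal and small, of classes $f$ and $g$. By (2), choose units $\rho(x_\pi)$ and $\rho(y_\pi)$ that conjugate $e_f$ to $e'_\pi$ and $e_g$ to $e''_\pi$, respectively. Then $a_\pi$ and $b_\pi$ evaluate to $\tau(e'_\pi)$ and $\tau(e''_\pi)$. These commute, and their product is $\tau(e_{g\circ f})$. So all of the relations in Definition~\ref{Gamma} are satisfied.
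\end{proof}

\subsection{Higman's theorem with a representation}

The proof of the next proposition adapts two standard devices. The first is the wreath product embedding of B.~H.~Neumann and H.~Neumann~\cite{NN}, and the second is the `rope trick' from the proof of Higman's theorem~\cite{Hig}.

\begin{Proposition}\label{higman}
Let $\Gamma=\langle t,u_0,u_1,\ldots\mid\Sigma\rangle$, where $\Sigma$ is a computably enumerable set of words, each in the normal closure of $t$ in the free group. Then there are a finitely presented group $G$ and a homomorphism $j:\Gamma\rightarrow G$ with the following property.

For every ring $R$ and every homomorphism $\rho:\Gamma\rightarrow R^\times$, there are an $R$-module $F'$ and a left action of $G$ on $F=R\oplus F'$ by $R$-module automorphisms, such that
$$j(\gamma)\cdot(r,y)=(\rho(\gamma)r,y)$$
for all $(r,y)\in F$ and all $\gamma$ in the normal closure of $t$ in $\Gamma$.
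\end{Proposition}

\begin{proof}
We first define $G$ and $j$. For a word $w$ in $t,u_0,u_1,\dots$, let $w^*$ be the word in three letters $t,d,s$ obtained by replacing each $u_i$ by $s^{-i}ds^i$. Put
$$\Delta=\langle t,d,s\mid w^*\ (w\in\Sigma)\rangle.$$
By Fact~\ref{Hig}, we may regard $\Delta$ as a subgroup of a finitely presented group $H$. Form $G$ by adding to a finite presentation of $H$ four generators $\bar t,\bar d,\bar s,z$, and the following relations for $x\in\{t,d,s\}$:
$$\bar x\hbox{ commutes with each generator of $H$},\qquad zxz^{-1}=x\bar x.$$
This is a finite presentation.

\medskip
\noindent{\bf Claim 1.} The assignment $x\mapsto\bar x$ extends to a homomorphism $\Delta\rightarrow G$.

\medskip
Let $w(t,d,s)$ be a relator of $\Delta$. It is trivial in $H$, hence in $G$. As the barred letters commute with the unbarred ones,
$$1=z\,w(t,d,s)\,z^{-1}=w(t\bar t,d\bar d,s\bar s)=w(t,d,s)\,w(\bar t,\bar d,\bar s)=w(\bar t,\bar d,\bar s).$$
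This proves Claim~1. Let $j$ be the composite of $w\mapsto w^*$ with this homomorphism.

\medskip
Now fix $R$ and $\rho$, and put $W=R^{(\Z)}$. Define three automorphisms of $W$. Let $t$ act on coordinate $0$ as left multiplication by $\rho(t)$, and trivially on the other coordinates. Let $d$ act on coordinate $n$ as left multiplication by $\rho(u_n)$ if $n\ge0$, and trivially if $n<0$. Let $s$ move coordinate $n$ to coordinate $n+1$.

\medskip
\noindent{\bf Claim 2.} If $w$ is in the normal closure of $t$ in the free group, then $w^*$ acts as $\rho(w)$ on coordinate $0$ and trivially on every other coordinate.

\medskip
The automorphisms $t$ and $s^{-i}ds^i$ preserve each coordinate. On coordinate $0$, they act as $\rho(t)$ and $\rho(u_i)$. On any other coordinate $t$ acts trivially, and therefore so does $w^*$. This proves Claim~2. In particular, the relators of $\Delta$ act trivially, so we have an action of $\Delta$ on $W$.

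\medskip
Let $W_0$ be the $R$-module $W$ with the trivial action of $H$, and put
$$L=\Bigl(\bigl(\Z H\otimes_{\Z\Delta}W\bigr)\oplus W_0\Bigr)^{(\omega)}.$$
The group $H$ acts on $L$ by $R$-module automorphisms. The induced module $\Z H\otimes_{\Z\Delta}W$ has $W$ as a $\Delta$-invariant direct summand, with the sum over the nontrivial cosets of $\Delta$ as an invariant complement. Thus, as $(\Z\Delta,R)$-bimodules,
\begin{equation}\label{swindle}
W_0\oplus L\cong L\cong W\oplus L.
\end{equation}

Let $F$ be the $R$-module $W\oplus L$. Let $H$ act trivially on $W$ and in the given way on $L$. For $x\in\{t,d,s\}$, let $\bar x$ act as $x$ on $W$ and trivially on $L$. These two actions commute. The elements $t,d,s$ of $H$ act on $F$ as on $W_0\oplus L$, while the products $t\bar t,d\bar d,s\bar s$ act as $t,d,s$ do on $W\oplus L$. By~(\ref{swindle}), some $R$-module automorphism of $F$ conjugates the first triple to the second. Letting $z$ act as this automorphism, we obtain an action of $G$.

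Finally, identify $R$ with coordinate $0$ of $W$, and let $F'$ be the sum of $L$ and the remaining coordinates. The displayed formula for $j(\gamma)$ follows from Claim~2.
\end{proof}

\section{Proving Borel completeness for the group algebra}\label{proof}

We now prove Theorem~\ref{main}. Enumerate the generators of $\Gamma_p$ other than $t$ computably as $u_0,u_1,\dots$, and let $G_p$ be the finitely presented group given by Proposition~\ref{higman}. Put
$$G=G_2\times G_3.$$

Let $\Lambda$ be as in the theorem, choose $p\in\{2,3\}$ invertible in $\Lambda$, and put $S=\Lambda G$. We use the same names $t_f,a_\pi,b_\pi$ for the images of these elements under $\Gamma_p\rightarrow G_p\le G$. By Proposition~\ref{criterion}, it suffices to find a faithful additive system over $S$.

For $\gamma\in G$ with $\gamma^p=1$, we have complementary idempotents of $S$,
$$\nu(\gamma)=\frac1p\,(1+\gamma+\dots+\gamma^{p-1})\qquad\hbox{and}\qquad\eps(\gamma)=1-\nu(\gamma).$$
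For each composable pair $\pi$, the elements $a_\pi,b_\pi$ commute and have $p$-th power $1$. So $\eta_\pi=\eps(a_\pi)\eps(b_\pi)$ is an idempotent. Define
$$K=\bigoplus_\pi(\eta_\pi S)^{(\omega)}\qquad\hbox{and}\qquad Q_f=\eps(t_f)S\oplus K.$$
These are countable projective $S$-modules. The modules $\eps(t_f)S$ satisfy the additivity relation only up to direct summands of the $\eta_\pi S$, and the role of $K$ is to absorb this error.

\begin{Lemma}\label{additive}
If $\pi=(f,g)$ is composable, then $Q_{g\circ f}\cong Q_f\oplus Q_g$.
\end{Lemma}

\begin{proof}
Write $a,b,\eta$ for $a_\pi,b_\pi,\eta_\pi$. We compute in the commutative subring of $S$ generated by $\Lambda$, $a$ and $b$. The four idempotents
$$\eta,\qquad\alpha=\eps(a)\nu(b),\qquad\beta=\nu(a)\eps(b),\qquad\nu(a)\nu(b)$$
are orthogonal and have sum $1$. Since $b\,\nu(b)=\nu(b)$, we have $\eps(ab)\nu(b)=\eps(a)\nu(b)$. Likewise, $\eps(ab)\nu(a)=\eps(b)\nu(a)$. Hence $\eps(ab)\alpha=\alpha$, $\eps(ab)\beta=\beta$, and $\eps(ab)\nu(a)\nu(b)=0$. So we have orthogonal decompositions
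$$\eps(a)=\alpha+\eta,\qquad\eps(b)=\beta+\eta,\qquad\eps(ab)=\alpha+\beta+\eps(ab)\eta.$$

The elements $a,b$ are conjugate to $t_f,t_g$, so $\eps(t_f)S\cong\eps(a)S$ and $\eps(t_g)S\cong\eps(b)S$. Also $ab=t_{g\circ f}$. Finally, $K\oplus K\cong K$, and $K\oplus D\cong K$ for every direct summand $D$ of $\eta S$. Therefore
$$Q_f\oplus Q_g\cong\alpha S\oplus\beta S\oplus K\cong Q_{g\circ f}.\eqno\qedhere$$
\end{proof}

To tell these modules apart, we return to the hereditary algebra. Choose a maximal ideal $\mathfrak m$ of $\Lambda$. The field $\Lambda/\mathfrak m$ has characteristic different from $p$, so it has a countable extension $k$ containing a primitive $p$-th root of unity $\zeta$. Take $R$ and $(P_f)$ over $k$ as in Section~\ref{monoid}, and take $\rho$ as in Lemma~\ref{rho}. Proposition~\ref{higman} gives an action of $G_p$ on $F=R\oplus F'$, which we extend to $G$ through the projection $G\rightarrow G_p$. Letting $\Lambda$ act through the central subfield $k$ of $R$ makes $F$ an $(S,R)$-bimodule.

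\begin{Lemma}\label{tensor}
For every arrow $f$, $Q_f\otimes_SF\cong P_f$ as $R$-modules.
\end{Lemma}

\begin{proof}
For any idempotent $\theta\in S$ we have $\theta S\otimes_SF\cong\theta F$. Suppose $\gamma$ is one of $t_f,a_\pi,b_\pi$. Then $\gamma$ acts trivially on $F'$, and it acts on $R$ as $\tau(e)$, where $e$ is the corresponding idempotent from Lemma~\ref{rho}. Since $1+\zeta+\dots+\zeta^{p-1}=0$,
$$\frac1p\sum_{i<p}\tau(e)^i=1-e.$$
So $\eps(\gamma)$ acts as $e$ on $R$ and as $0$ on $F'$. It follows that $\eps(t_f)F=e_fR\cong P_f$. It also follows that $\eta_\pi F=e'_\pi e''_\pi R=0$ for every $\pi$, and hence that $K\otimes_SF=0$.
\end{proof}

By Lemma~\ref{tensor} each $Q_f$ is nonzero, so by Lemma~\ref{additive}, $(Q_f)$ is an additive system over $S$. As tensor products commute with direct sums, $Q(X)\otimes_SF\cong P(X)$ for every graph $X$. Thus $Q(X)\cong Q(Y)$ implies $P(X)\cong P(Y)$, which gives $X\cong Y$ by Proposition~\ref{faithful}. So $(Q_f)$ is faithful, and Theorem~\ref{main} is proved. \qed

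\section{Proofs of Corollaries~\ref{scott} and \ref{tfab}}\label{last}

\noindent{\bf Proof of Corollary~\ref{scott}.}

\medskip
Fix $\alpha<\omega_1$. The relation $\equiv_\alpha$ of satisfying the same $L_{\omega_1,\omega}$-sentences of quantifier rank at most $\alpha$ is Borel on the space of $kG$-modules with universe $\omega$. If $\equiv_\alpha$ implied isomorphism for countable projective modules, then the reduction of Theorem~\ref{main} would give
$$X\cong Y\quad\Longleftrightarrow\quad Q(X)\equiv_\alpha Q(Y).$$
Isomorphism of graphs would then be a Borel relation, which it is not~\cite{FS}. \qed

\bigskip
\noindent{\bf Proof of Corollary~\ref{tfab}.}

\medskip
Let $S=\Z[\frac12]G$, and let $(Q_f)$ be the faithful system over $S$ from Section~\ref{proof}. The additive group of $S$ is a free $\Z[\frac12]$-module, so it is reduced and torsion-free. By Fact~\ref{Corner}, we may identify $S$ with $\End(E)$ for a countable torsion-free abelian group $E$. We show that the direct summands of $E^{(\omega)}$ are Borel complete. The following observation is due to Arnold and Murley~\cite{AM}.

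\medskip
\noindent{\bf Claim.} Every homomorphism $E\rightarrow E^{(\omega)}$ has only finitely many nonzero coordinates.

\medskip
Suppose not, and let $\varphi_n\in\End(E)$ be the coordinates. Each element of $E$ is killed by all but finitely many $\varphi_n$. So we can choose $n_0<n_1<\cdots$ and $y_i\in E$ such that $\varphi_{n_i}(y_i)\ne0$ and $\varphi_{n_\ell}(y_i)=0$ for all $\ell>i$. For each $I\subseteq\omega$, the sum $\sum_{i\in I}\varphi_{n_i}$ is a well-defined endomorphism. If $i$ is least in the symmetric difference of $I$ and $I'$, then the corresponding sums differ at $y_i$. This contradicts the countability of $S$, proving the Claim.

\medskip
For a right $S$-module $Q$, consider the natural $S$-linear map
$$Q\longrightarrow\Hom(E,Q\otimes_SE),\qquad q\longmapsto(y\mapsto q\otimes y).$$
By the Claim, it is an isomorphism for $Q=S^{(\omega)}$. Hence it is an isomorphism for every direct summand of $S^{(\omega)}$, that is, for every countable projective $Q$. So for such $Q$, the abelian group $Q\otimes_SE$ is isomorphic to a direct summand of $E^{(\omega)}$, and it determines $Q$ up to isomorphism. Therefore
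$$X\cong Y\quad\Longleftrightarrow\quad Q(X)\otimes_SE\cong Q(Y)\otimes_SE.$$
Finally, $Q(X)\otimes_SE$ is the direct sum of the nonzero countable groups $Q_{X_{n,n+1}}\otimes_SE$. As in the proof of Proposition~\ref{criterion}, it has a copy on $\omega$ that depends continuously on $X$. \qed

\end{document}
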